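\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\om{\omega}
\def\Om{\Omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\si{\sigma}
\def\eins{\mathbf{1}}
\newcommand{\n}[1]{\|#1\|}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{assumptionN}{Assumption (N)}
\numberwithin{equation}{section}

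\title[The price of closed operator sums]{The price of closed operator sums:\\
converses to the theorems of Dore-Venni and Weis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dore-Venni theorem on closed operator sums and the theorem of Weis on
maximal regularity both assume that the underlying Banach space is UMD. We
prove that each of them characterizes this property. Let $X$ be any Banach
space that is not UMD and let $1\le p<\infty$. Then some closed subspace of
$\ell^p(X)$ carries an $R$-sectorial operator of angle zero without maximal
regularity, and some closed subspace carries two commuting $R$-sectorial
operators with uniformly bounded imaginary powers whose sum is not closed.
Both constructions rest on one lemma, which produces $R$-bounded families of
projections without any assumption on the geometry of $X$.
\end{abstract}

\maketitle

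\section{Introduction and main idea of the construction}\label{sec:intro}

This paper determines the geometric hypothesis that is needed in two basic
theorems on sectorial operators. The first one concerns two sectorial
operators $A$ and $B$ in a Banach space $Y$ whose resolvents commute. Their
sum is closed on $D(A)\cap D(B)$ precisely if
\begin{equation}\label{eq:closed}
 \n{Ay}\le C\big(\n{y}+\n{(A+B)y}\big),\qquad y\in D(A)\cap D(B).
\end{equation}
The second one concerns the Cauchy problem
\begin{equation}\label{eq:ACP}
 u'(t)+Au(t)=f(t),\quad t>0,\qquad u(0)=0,
\end{equation}
and maximal regularity, that is, the property that $u'$ and $Au$ belong to
$L^q(\R_+;Y)$ whenever $f$ does.

The sum theorems of Da~Prato-Grisvard (\cite{DPG}, 1975) and Kalton-Weis
(\cite{KW}, 2001) put all their conditions on the operators and on how they
relate to the norm. The theorem of Dore-Venni (\cite{DV}, 1987) is of a
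different kind. It asks only for bounded imaginary powers (BIP) of $A$ and
$B$, but $Y$ has to be a UMD space. Haak and Kunstmann \cite{HK} have derived
all three results from one estimate for Littlewood-Paley expressions, and in
their proof of the Dore-Venni result the UMD property is used for a single
singular convolution. The same hypothesis appears in the theorem of Weis
(\cite{We}, 2001), by which $R$-sectorial operators of angle less than
$\frac\pi2$ have maximal regularity. One would like to know whether these two
theorems remain true under any weaker geometric condition.

Coulhon and Lamberton \cite{CL} showed that the Poisson semigroup in
$L^2(\R;X)$ has maximal regularity only if $X$ is UMD. This does not answer
the question, since one would also need the generator to satisfy the
hypotheses of the theorems when $X$ is not UMD. Its $R$-sectoriality is itself
a strong condition on $X$; see \cite[Theorem~2.4.9]{KLW} for function spaces
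and \cite{vN} for the link with the vector-valued Stein inequality. The
closest result that we know is due to Lorist, van~Neerven, Veraar and Weis
\cite{LNVW}. For an order-continuous Banach function space $X$ they consider
the diagonal operator $(x_n)\mapsto(2^nx_n)$ in $X(\ell^2)$, which has a
bounded $H^\infty$-calculus. They prove that it is $R$-sectorial if and only
if $X$ has finite cotype, and that it has maximal regularity if and only if
$X$ is UMD. This settles the necessity of UMD in the theorem of Weis for
function spaces of finite cotype.

Here we prove both converses for all Banach spaces. For every $p\in(1,\infty)$
we obtain in Theorem~\ref{thm:main} that
\begin{align*}
 X\text{ is UMD}\ &\Longleftrightarrow\
 \text{the theorem of Weis holds in all closed subspaces of }\ell^p(X)\\
 &\Longleftrightarrow\
 \text{the Dore-Venni theorem holds in all closed subspaces of }\ell^p(X).
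\end{align*}
The usual weaker substitutes for UMD pass from $X$ to the closed subspaces of
$\ell^2(X)$. Hence no such condition can replace UMD in either theorem, unless
it already implies UMD.

We sketch the construction. If $X$ is not UMD, then there is an $X$-valued
martingale, or a trigonometric polynomial, which has norm one and from whose
$n$ terms one can select a subsum of very large norm. It is easy to write down
diagonal operators for which $A(A+B)^{-1}$, or the solution operator of
\eqref{eq:ACP}, makes this selection. The difficulty is to keep the resolvents
under control. They are averages of the projections that cut the spectrum at a
point, and on these cuts a general space $X$ gives us no $R$-bound.

We therefore attach the $n$ terms to $n$ almost equally spaced spectral
levels, which we call a \emph{window}. The norm is an average over windows in
all positions and with $L$ widely separated step sizes. On a given window, a
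cut acts as a scalar, except on those levels whose distance from the cut is
comparable to the step size. For a given level and a given cut this happens
for at most one of the $L$ step sizes. If $L$ is large, the cuts are thus
$R$-bounded by $2$, however bad the martingale may be. In contrast,
$A(A+B)^{-1}$ compares each level of $A$ with a nearby level of $B$, and the
solution operator compares it with a nearby time frequency. These operators
can make the selection in all windows at once, so the averaging does not
reduce their norms.

Several ingredients are classical. Multipliers on Schauder decompositions were
used for counterexamples on operator sums by Baillon and Cl\'ement \cite{BC},
and on maximal regularity by Kalton and Lancien \cite{KL}. Realizing a
martingale on rapidly separated time scales goes back to Bourgain \cite{Bo},
and averaging over scales is a form of the familiar pigeonhole argument. The
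norms in Section~\ref{sec:BIP} play $\ell^p$ against $\ell^2$, as do the spaces
of Rosenthal \cite{Ro}.

The estimate for the cuts is proved in Section~\ref{sec:key}. We apply it to
the result of Weis in Section~\ref{sec:Weis} and to the Dore-Venni result in
Section~\ref{sec:DV}. In Section~\ref{sec:BIP} a simpler construction shows
that UMD is also needed to pass from BIP to $R$-sectoriality or to maximal
regularity. The resulting characterizations are collected in
Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}

All Banach spaces are complex, and sectorial operators have dense domain and
range. We write $|\cdot|$ for Hilbert space norms and $(\eps_j)$ for a
sequence of independent uniformly distributed signs. For $1\le p<\infty$ and
$\cT\subseteq\cL(Y)$, let $\cR_p(\cT)$ be the least constant $C$ such that
\[
 \EE\Big\|\sum_j\eps_jT_jy^j\Big\|^p\le C^p\,\EE\Big\|\sum_j\eps_jy^j\Big\|^p
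\]
for all finite families $T_j\in\cT$, $y^j\in Y$. The set $\cT$ is $R$-bounded
if $\cR_p(\cT)<\infty$, and this does not depend on $p$. Passing to the
absolutely convex hull multiplies $\cR_p(\cT)$ by at most $2$. We also use the
contraction principle: $\EE\n{\sum_j\eps_jc_jy^j}^p\le\EE\n{\sum_j\eps_jy^j}^p$
for $c_j\in[-1,1]$. For these facts see \cite[Chapters~6 and~8]{HNVW2}.

For $\om\in(0,\pi)$ we put
\[
 \cT_\om(A):=\{\mu R(\mu,A):\ \mu\neq0,\ |\arg\mu|\ge\om\}.
\]
A sectorial operator $A$ is \emph{$R$-sectorial of angle} $\om_0\in[0,\pi)$ if
$\cT_\om(A)$ is $R$-bounded for all $\om\in(\om_0,\pi)$. It has \emph{BIP} if
$\n{A^{it}}\le Ce^{\theta|t|}$, $t\in\R$, for some $C$ and $\theta\ge 0$, and
$\theta_A$ denotes the infimum of such $\theta$. A sectorial operator $A$ of
angle less than $\frac\pi2$ has \emph{maximal regularity} if, for one
(equivalently, each) $q\in(1,\infty)$ and every $f\in L^q(\R_+;Y)$, the mild
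solution $u$ of \eqref{eq:ACP} lies in $D(A)$ almost everywhere and satisfies
$\n{Au}_{L^q}\le C\n{f}_{L^q}$.

We record the known positive results; see also \cite[Chapters~15 and~17]{HNVW3}.

\begin{prop}\label{prop:known}
Let $A$ and $B$ be sectorial operators in a Banach space $Y$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $Y$ is UMD and $A$ is $R$-sectorial of angle less than $\frac\pi2$,
then $A$ has maximal regularity \emph{(\cite{We})}.
\item If $Y$ is UMD and $A$, $B$ have commuting resolvents and BIP with
$\theta_A+\theta_B<\pi$, then $A+B$ is closed on $D(A)\cap D(B)$
\emph{(\cite{DV,PS})}.
\item If $Y$ is UMD and $A$ has BIP with $\theta_A<\pi$, then $A$ is
$R$-sectorial of angle $\theta_A$ \emph{(\cite{CP})}.
\item\label{it:necessary} In any space $Y$, maximal regularity implies
$R$-sectoriality \emph{(\cite{CP})}.
\end{enumerate}
\end{prop}

All our constructions take place under the following hypothesis.

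\begin{assumptionN}
We have $1\le p<\infty$, and $X$ is a Banach space such that $\ell^p(X)$ is
not UMD.
\end{assumptionN}

For $p>1$ this means that $X$ is not UMD, and for $p=1$ it means that
$X\neq\{0\}$. It will be used only through the next lemma. The sets
$\{-1,1\}^n$ and $\T=\R/2\pi\Z$ carry their uniform probability measures.

\begin{lemma}\label{lem:bad}
Let Assumption \emph{(N)} hold and let $M\ge1$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:mart} There are $n\in\N$, a set $I\subseteq\{1,\dots,n\}$ and
maps $\ph_l:\{-1,1\}^{l-1}\to X$ such that the functions
$d_l(\delta):=\delta_l\,\ph_l(\delta_1,\dots,\delta_{l-1})$ on $\{-1,1\}^n$
satisfy
\[
 \Big\|\sum_{l=1}^nd_l\Big\|_{L^p(\{-1,1\}^n;X)}=1,\qquad
 \Big\|\sum_{l\in I}d_l\Big\|_{L^p(\{-1,1\}^n;X)}\ge M.
\]
\item\label{it:trig} There are $n,l_0\in\N$, $b>1$ and $x_1,\dots,x_n\in X$
such that the map
\[
 T:\C^n\to L^p(\T;X),\qquad (T\xi)(\theta):=\sum_{l=1}^n\xi_l\,e^{il\theta}x_l,
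\]
satisfies $\n{T\eins}=1$ and $\n{T\xi^*}\ge M$, where $\eins=(1,\dots,1)$ and
$\xi^*_l:=(1+b^{\,l-l_0-1/2})^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>1$. The UMD property is equivalent to the uniform $L^p$-boundedness of
the transforms by signs of Paley-Walsh martingales
(\cite[Section~4.2]{HNVW1}). By the theorems of Burkholder and Bourgain it is
also equivalent to the boundedness of the Riesz projection in $L^p(\T;X)$
(\cite[Section~5.2]{HNVW1}). So both properties fail. For $p=1$ they fail
already in the scalar case.

A transform by signs is twice a subsum minus the full sum, which gives
\ref{it:mart}. For \ref{it:trig}, multiply a suitable trigonometric polynomial
by a character to obtain $\n{T\eins}=1$ and
$\n{\sum_{l\le l_0}e^{il\,\cdot}x_l}\ge M+1$. As $b\to\infty$, the number
$\xi^*_l$ tends to $1$ for $l\le l_0$ and to $0$ for $l>l_0$. So any large $b$
will do.
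\end{proof}

Our operators are assembled from finite-dimensional diagonal ones. Let $\La$
be a finite set, let $H_\al$, $\al\in\La$, be finite-dimensional Hilbert
spaces, and let $Y=\bigoplus_{\al\in\La}H_\al$ carry an arbitrary norm. Given
$\nu:\La\to\Z$, the \emph{cut} $Q_i^\nu$, $i\in\Z$, is the projection that
keeps the coordinates $y_\al$ with $\nu(\al)\le i$ and annihilates the others.
A \emph{$\nu$-multiplier} is an operator of the form
$(Ay)_\al=\la_{\nu(\al)}y_\al$, where $\la_k$ is positive and increasing in $k$.

\begin{lemma}\label{lem:mult}
For each $\om\in(0,\pi)$ there is a constant $c_\om$ such that every
$\nu$-multiplier $A$ satisfies
\[
 \sup_{T\in\cT_\om(A)}\n{T}\le c_\om\sup_i\n{Q_i^\nu},\qquad
 \cR_p(\cT_\om(A))\le2c_\om\,\cR_p(\{Q_i^\nu:i\in\Z\}).
\]
Moreover, $\n{A^{-1}}\le\la_{\min}^{-1}\sup_i\n{Q_i^\nu}$, where $\la_{\min}$
is the least eigenvalue of $A$.
\end{lemma}

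\begin{proof}
Let $k_1<\dots<k_m$ be the values of $\nu$, and let $\phi\in C^1(0,\infty)$
vanish at infinity. Summation by parts gives
\[
 \phi(A)=\phi(\la_{k_m})Q^\nu_{k_m}
 +\sum_{j<m}\big(\phi(\la_{k_j})-\phi(\la_{k_{j+1}})\big)Q^\nu_{k_j}.
\]
The moduli of the coefficients add up to at most
$\int_{\la_{\min}}^\infty|\phi'(t)|\,dt$. For $\phi(t)=\mu/(\mu-t)$ with
$|\arg\mu|\ge\om$ this is at most
$c_\om:=\int_0^\infty|e^{i\om}-t|^{-2}\,dt$. For the last assertion take
$\phi(t)=1/t$.
\end{proof}

A \emph{block} is a finite-dimensional space that is isometric to a subspace
of $L^p(\Om;X)$ for some finite measure space $\Om$. Finite-dimensional
Hilbert spaces are blocks, since they embed isometrically into a scalar
$L^p$-space by means of Gaussian variables. Subspaces and finite $\ell^p$-sums
of blocks are blocks.

\begin{lemma}\label{lem:glue}
For $j\in\N$ let $Y_j$ be a block and let $A_j\in\cL(Y_j)$ be diagonalizable
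with positive eigenvalues. Assume that $\n{A_j^{-1}}\to0$ and that, for each
$\om$, the sets $\cT_\om(A_j)$ are bounded uniformly in $j$. Let
$Y:=(\bigoplus_jY_j)_{\ell^p}$, and let $A:=\bigoplus_jA_j$ have its maximal
domain.
\begin{enumerate}[label=\upshape(\roman*)]
\item The space $Y$ is isomorphic to a closed subspace of $\ell^p(X)$.
\item The operator $A$ is sectorial of angle $0$ and has a compact inverse. If
$\phi$ is bounded and holomorphic on a sector, then
$\n{\phi(A)}=\sup_j\n{\phi(A_j)}$ in $[0,\infty]$. Furthermore,
$\cR_p(\cT_\om(A))=\sup_j\cR_p(\cT_\om(A_j))$.
\item\label{it:notclosed} Let $B_j$ satisfy the same assumptions, commute with
$A_j$, and put $B:=\bigoplus_jB_j$. If $\sup_j\n{(A_j+B_j)^{-1}}<\infty$ and
$\sup_j\n{A_j(A_j+B_j)^{-1}}=\infty$, then $A+B$ is not closed on
$D(A)\cap D(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating a basis of $Y_j$ by simple functions shows that $Y_j$ is
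$2$-isomorphic to a subspace of a finite $\ell^p$-sum of copies of $X$. This
gives (i). The resolvents of $A$, and hence its functional calculus, act
coordinatewise, and the finitely supported sequences are dense. Together with
Fubini's theorem this gives (ii). In (iii), the vectors $(A_j+B_j)^{-1}y$ with
$y\in Y_j$ show that \eqref{eq:closed} fails.
\end{proof}

\section{The window norm and the key lemma}\label{sec:key}

We begin with the inequality that expresses the gain from using many scales.

\begin{lemma}\label{lem:scales}
For $1\le p<\infty$ there is a constant $\kappa_p$ with the following
property. If $(\xi_j)$ is a finite family in a Hilbert space and
$J_1,\dots,J_L$ are pairwise disjoint sets of indices, then
\[
 \frac1L\sum_{r=1}^L\EE\Big|\sum_{j\in J_r}\eps_j\xi_j\Big|^p
 \le\frac{\kappa_p}{\sqrt L}\;\EE\Big|\sum_j\eps_j\xi_j\Big|^p.
\]
\end{lemma}

\begin{proof}
Put $a_r^2:=\sum_{j\in J_r}|\xi_j|^2$ and $a^2:=\sum_j|\xi_j|^2$, so that
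$\sum_ra_r^2\le a^2$. Then $\frac1L\sum_ra_r^p\le a^p/L$ if $p\ge2$, and
$\frac1L\sum_ra_r^p\le(a^2/L)^{p/2}$ if $p\le2$. Both bounds are at most
$a^p/\sqrt L$, and the Khintchine-Kahane inequality finishes the proof.
\end{proof}

\begin{definition}\label{def:window}
Let $n,L\in\N$ and $K>0$, and put $\Delta_r:=(4n)^r$. Let $\La$ and $S$ be
finite sets and let $H_\al$, $\al\in\La$, be finite-dimensional Hilbert
spaces. A \emph{window system} assigns to each $w=(s,r)\in S\times\{1,\dots,L\}$
distinct indices $\al_1(w),\dots,\al_n(w)\in\La$ and a linear map
\[
 T_w:H_{\al_1(w)}\times\dots\times H_{\al_n(w)}\to L^p(\Om;X),
\]
where $\Om$ is a probability space, in such a way that
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $s\mapsto\al_l(s,r)$ is injective for all $l$ and $r$;
\item\label{W2} $\n{T_w(\xi_1,\dots,\xi_n)}^p\le K^p\sum_{l=1}^n|\xi_l|^p$ for
all $w$ and all $\xi_l\in H_{\al_l(w)}$;
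\item\label{W3} $\kappa_p\,n\,K^p\,|\La|/|S|\le\sqrt L$.
\end{enumerate}
For $y\in Y:=\bigoplus_\al H_\al$ we write
$y|_w:=(y_{\al_1(w)},\dots,y_{\al_n(w)})$ and define the \emph{window norm} by
\begin{equation}\label{eq:norm}
 \n{y}^p:=\frac1{|\La|}\sum_{\al\in\La}|y_\al|^p
 +\frac1{L|S|}\sum_w\n{T_w(y|_w)}^p.
\end{equation}
A map $\nu:\La\to\Z$ is called \emph{admissible} if
\begin{equation}\label{eq:adm}
 2\Delta_r\le|\nu(\al_l(w))-\nu(\al_m(w))|<\Delta_{r+1}
 \qquad\text{for all $w=(s,r)$ and $l\neq m$.}
\end{equation}
\end{definition}

With the window norm, $Y$ is a block. The following lemma is the heart of the
paper. Its bound depends neither on $X$ nor on $n$ or $K$.

\begin{lemma}\label{lem:key}
If $Y$ carries a window norm and $\nu$ is admissible, then
\[
 \cR_p(\{Q_i^\nu:i\in\Z\})\le2.
\]
\end{lemma}

\begin{proof}
We first examine one cut $i\in\Z$ and one window $w=(s,r)$, and we write
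$\nu_m:=\nu(\al_m(w))$. Choose $l$ such that $|\nu_l-i|$ is minimal, and put
\[
 c(w,i):=\eins_{\{\nu_l\le i\}}\in\{0,1\},\qquad
 e_m(w,i):=\eins_{\{\nu_m\le i\}}-c(w,i)\in\{-1,0,1\}.
\]
Then, for every $y\in Y$,
\begin{equation}\label{eq:split}
 (Q_i^\nu y)|_w=c(w,i)\,y|_w+\big(e_m(w,i)\,y_{\al_m(w)}\big)_{m=1}^n.
\end{equation}
If $e_m(w,i)\neq0$, then $m\neq l$ and $i$ lies between $\nu_l$ and $\nu_m$.
So $|\nu_m-i|+|\nu_l-i|=|\nu_m-\nu_l|$, and the first summand is at least as
large as the second. By \eqref{eq:adm} we obtain
\begin{equation}\label{eq:annulus}
 e_m(w,i)\neq0\quad\Longrightarrow\quad
 \Delta_r\le|\nu(\al_m(w))-i|<\Delta_{r+1}.
\end{equation}

Now take finitely many $i_j\in\Z$ and $y^j\in Y$, and put
\[
 z:=\sum_j\eps_jy^j,\qquad \tilde z:=\sum_j\eps_jQ^\nu_{i_j}y^j.
\]
By \eqref{eq:split} we have $T_w(\tilde z|_w)=U_w+V_w$, where
\[
 U_w:=\sum_j\eps_j\,c(w,i_j)\,T_w(y^j|_w),\qquad
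 V_w:=T_w\Big(\Big(\sum_j\eps_j\,e_m(w,i_j)\,y^j_{\al_m(w)}\Big)_{m=1}^n\Big).
\]
The contraction principle, applied for each $\al$ and each $w$ separately,
gives
\begin{equation}\label{eq:mainpart}
 \frac1{|\La|}\sum_\al\EE|\tilde z_\al|^p+\frac1{L|S|}\sum_w\EE\n{U_w}^p
 \le\EE\n{z}^p.
\end{equation}
To estimate $V_w$, let
$J_r(\al):=\{j:\Delta_r\le|\nu(\al)-i_j|<\Delta_{r+1}\}$. For fixed $\al$ the
sets $J_1(\al),\dots,J_L(\al)$ are pairwise disjoint. From \ref{W2},
\eqref{eq:annulus} and the contraction principle we get, for $w=(s,r)$,
\[
 \EE\n{V_w}^p\le K^p\sum_{m=1}^n
 \EE\Big|\sum_{j\in J_r(\al_m(w))}\eps_j\,y^j_{\al_m(w)}\Big|^p.
\]
We sum over $s$ using \ref{W1}, and then over $r$ using
Lemma~\ref{lem:scales}. This yields
\begin{align*}
 \frac1{L|S|}\sum_w\EE\n{V_w}^p
 &\le\frac{nK^p}{|S|}\sum_\al\frac1L\sum_{r=1}^L
   \EE\Big|\sum_{j\in J_r(\al)}\eps_j\,y^j_\al\Big|^p\\
 &\le\frac{\kappa_p\,nK^p}{|S|\sqrt L}\sum_\al\EE|z_\al|^p
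 \le\frac1{|\La|}\sum_\al\EE|z_\al|^p\le\EE\n{z}^p,
\end{align*}
where the third inequality is \ref{W3}. Together with \eqref{eq:mainpart} and
Minkowski's inequality this shows
$(\EE\n{\tilde z}^p)^{1/p}\le2\,(\EE\n{z}^p)^{1/p}$.
\end{proof}

\section{The converse of the Weis result}\label{sec:Weis}

\begin{theorem}\label{thm:Weis}
Let Assumption \emph{(N)} hold. Then there are a Banach space $Y$, isomorphic
to a closed subspace of $\ell^p(X)$, and an operator $A$ in $Y$ with compact
inverse, such that $A$ is $R$-sectorial of angle $0$ and does not have maximal
regularity.

More precisely, for some $f\in L^\infty(0,1;Y)$ the mild solution of
\eqref{eq:ACP} does not belong to $L^1(0,1;D(A))$.
\end{theorem}

\begin{proof}
Fix $M\ge1$ and take $n$, $I$, $\ph_l$ and $d_l$ from
Lemma~\ref{lem:bad}\,\ref{it:mart}. In Steps~1 to~4 we construct one block.

\smallskip\noindent Step 1: The maps $T_w$. For $k\in\N$ let
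$\Gamma_k:=\{-1,1\}^{k-1}$ be the $k$-th level of the binary tree, and let
$H_k:=\ell^2(\Gamma_k)$ with unit vectors $e_\si$. For a string $\si$ of at
least $k-1$ signs we put $\si|k:=(\si_1,\dots,\si_{k-1})\in\Gamma_k$. Let
$\eta_\si$, $\si\in\bigcup_k\Gamma_k$, be independent uniformly distributed
signs on a probability space $\Om$. If $\si$ has length at least $k$, define
the random sign
\[
 h_k(\si):=\si_k\,\eta_{\si|k}.
\]
Given $k_1<\dots<k_n$, we define a map from $H_{k_1}\times\dots\times H_{k_n}$
to $L^p(\Om;X)$ by
\begin{equation}\label{eq:Ttree}
 (\xi_1,\dots,\xi_n)\mapsto\sum_{l=1}^n\ \sum_{\si\in\Gamma_{k_l}}
 \xi_l(\si)\,\eta_\si\;\ph_l\big(h_{k_1}(\si),\dots,h_{k_{l-1}}(\si)\big).
\end{equation}
We claim that \ref{W2} holds with a constant $K$ that does not depend on
$k_1,\dots,k_n$. Fix $l$ and condition on the signs $\eta$ on the levels below
$k_l$. Then $\Gamma_{k_l}$ splits into at most $2^{l-1}$ sets on each of which
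the argument of $\ph_l$ is constant. On each of these sets we apply the scalar
Khintchine inequality to $\sum_\si\xi_l(\si)\eta_\si$. Hence the $l$-th summand
in \eqref{eq:Ttree} has norm at most $B_p2^{l-1}\n{\ph_l}_\infty|\xi_l|$, where
$B_p$ is the Khintchine constant. The claim follows, with $K$ depending only on
$p$, $n$ and the $\ph_l$.

\smallskip\noindent Step 2: The windows. Choose $L$ with
$4\kappa_pnK^p\le\sqrt L$, and put $N:=\Delta_{L+1}$, $S:=\{1,\dots,N\}$ and
$\La:=\{1,\dots,4N\}$. For $w=(s,r)$ let
\[
 \al_l(w):=\begin{cases}2s+4l\Delta_r,& l\in I,\\
 2s+4l\Delta_r+1,& l\notin I.\end{cases}
\]
These numbers increase with $l$ and do not exceed $3N+1$. Let $T_w$ be the map
\eqref{eq:Ttree} for $k_l=\al_l(w)$. Conditions \ref{W1} to \ref{W3} hold. For
$l\neq m$ we have
\[
 2\Delta_r\le4\Delta_r-1\le|\al_l(w)-\al_m(w)|\le4(n-1)\Delta_r+1<\Delta_{r+1},
\]
so $\nu(k):=k$ is admissible. Let $Y_M:=\bigoplus_{k\in\La}H_k$ carry the
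window norm, and let $\Pi$ be the projection onto the even levels.

\smallskip\noindent Step 3: The test vectors. For $\si\in\{-1,1\}^{4N}$ define
$y(\si)\in Y_M$ by $y(\si)_k:=\si_k\,e_{\si|k}$. Fix a window $w$ and put
$\delta_l:=h_{\al_l(w)}(\si)$. Since the nodes $\si|k$ are distinct, the signs
$\delta_1,\dots,\delta_n$ are independent and uniformly distributed. By
\eqref{eq:Ttree}, and because $\al_l(w)$ is even exactly for $l\in I$,
\[
 T_w\big(y(\si)|_w\big)=\sum_{l=1}^nd_l(\delta),\qquad
 T_w\big((\Pi y(\si))|_w\big)=\sum_{l\in I}d_l(\delta).
\]
This holds for every window. Since $|y(\si)_k|=1$ for all $k$, we obtain from
\eqref{eq:norm} that
\begin{equation}\label{eq:test}
 \n{y(\si)}=2^{1/p}\le2,\qquad\n{\Pi y(\si)}\ge M,\qquad\si\in\{-1,1\}^{4N}.
\end{equation}

\smallskip\noindent Step 4: The operator and the right hand side. Let $\rho_m$,
$m\in\N$, be the Rademacher functions on $(0,1)$, and put
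\[
 (G_\la g)(t):=\int_0^t\la e^{-\la(t-\tau)}g(\tau)\,d\tau,\qquad 0<t<1.
\]
Let $g$ be a bounded measurable function with values in a finite-dimensional
space. Then $G_\la g\to g$ in $L^1$ as $\la\to\infty$. For fixed $\la$ we also
have $G_\la(\rho_mg)\to0$ in $L^1$ as $m\to\infty$, by the weak convergence
$\rho_m\to0$ and dominated convergence.

We shall choose integers $m_k$ and numbers $\la_1<\dots<\la_{4N}$, and set
\[
 f_M(t):=y\big(\rho_{m_1}(t),\dots,\rho_{m_{4N}}(t)\big),\qquad
 (A_My)_k:=\la_ky_k.
\]
The $k$-th coordinate of $f_M$ is $\rho_{m_k}g_k$, where the $H_k$-valued
function $g_k$ depends only on $m_1,\dots,m_{k-1}$. We proceed by induction on
$k$ and take all norms in $L^1(0,1;Y_M)$.
\begin{itemize}
\item If $k$ is odd, put $\la_k:=\la_{k-1}+1$ (with $\la_1:=2M$), and then
choose $m_k$ so large that $\n{G_{\la_k}(\rho_{m_k}g_k)}\le\frac1{4N}$.
\item If $k$ is even, put $m_k:=m_{k-1}+1$, and then choose $\la_k>\la_{k-1}$
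so large that $\n{G_{\la_k}(\rho_{m_k}g_k)-\rho_{m_k}g_k}\le\frac1{4N}$.
\end{itemize}
Let $u_M$ solve \eqref{eq:ACP} on $(0,1)$ for $A_M$ and $f_M$. The $k$-th
coordinate of $A_Mu_M$ is $G_{\la_k}(\rho_{m_k}g_k)$, so
$\n{A_Mu_M-\Pi f_M}\le1$. By \eqref{eq:test},
\begin{equation}\label{eq:MRfail}
 \n{f_M}_{L^\infty(0,1;Y_M)}\le2,\qquad\n{A_Mu_M}_{L^1(0,1;Y_M)}\ge M-1.
\end{equation}
On the other hand, $A_M$ is a $\nu$-multiplier. Lemmas~\ref{lem:key}
and~\ref{lem:mult} give
\[
 \cR_p(\cT_\om(A_M))\le4c_\om\quad\text{for all }\om\in(0,\pi),\qquad
 \n{A_M^{-1}}\le1/M.
\]

\smallskip\noindent Step 5: We apply Lemma~\ref{lem:glue} to the blocks with
$M=4^j$, $j\in\N$. The resulting operator $A$ is $R$-sectorial of angle $0$ and
has a compact inverse. The function $f:=(2^{-j}f_{4^j})_j$ belongs to
$L^\infty(0,1;Y)$, and the corresponding mild solution is
$u=(2^{-j}u_{4^j})_j$. If $u$ were in $L^1(0,1;D(A))$, then \eqref{eq:MRfail}
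would give $\n{Au}_{L^1}\ge2^{-j}(4^j-1)$ for every $j$, which is impossible.
\end{proof}

\section{The converse of the Dore-Venni result}\label{sec:DV}

\begin{theorem}\label{thm:DV}
Let Assumption \emph{(N)} hold. Then there are a Banach space $Y$, isomorphic
to a closed subspace of $\ell^p(X)$, and operators $A$ and $B$ in $Y$ with
compact inverses and commuting resolvents, such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $A$ and $B$ are $R$-sectorial of angle $0$;
\item $\n{A^{it}}=\n{B^{it}}=1$ for all $t\in\R$;
\item $A+B$ is not closed on $D(A)\cap D(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $M\ge1$ and take $n$, $l_0$, $b$, $x_l$, $T$ and $\xi^*$ from
Lemma~\ref{lem:bad}\,\ref{it:trig}. Put $K:=\sum_l\n{x_l}$, choose $L$ with
$2\kappa_pn^2K^p\le\sqrt L$, and let $N:=\Delta_{L+1}$. We take
\[
 S:=\{1,\dots,N\},\qquad\La:=\{1,\dots,2N\}\times\{1,\dots,n\},\qquad H_\al:=\C,
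\]
and for $w=(s,r)$ we put
\[
 \al_l(w):=(s+4l\Delta_r,\ l),\qquad T_w:=T.
\]
This is a window system. Let $Y_M:=\C^\La$ carry its norm. The two maps
\[
 \nu_A(k,l):=k,\qquad\nu_B(k,l):=k+l
\]
are admissible. Indeed, along the window $(s,r)$ they form arithmetic
progressions with steps $4\Delta_r$ and $4\Delta_r+1$, and
$(n-1)(4\Delta_r+1)<\Delta_{r+1}$. With a constant $c>0$ we define
\[
 (A_My)_{k,l}:=c\,b^{\,k}\,y_{k,l},\qquad
 (B_My)_{k,l}:=c\,b^{\,k+l-l_0-1/2}\,y_{k,l}.
\]
We take $c$ so large that $A_M^{-1}$, $B_M^{-1}$ and $(A_M+B_M)^{-1}$ have norm
at most $1/M$. The operators $A_M$ and $B_M$ commute, and they are multipliers
for $\nu_A$ and $\nu_B$, respectively. By Lemmas~\ref{lem:key}
and~\ref{lem:mult},
\[
 \cR_p(\cT_\om(A_M))\le4c_\om,\qquad\cR_p(\cT_\om(B_M))\le4c_\om.
\]

Next, $A_M^{it}$ and $B_M^{it}$ multiply the coordinates by numbers of modulus
one, so they preserve the first sum in \eqref{eq:norm}. Since $\nu_A$ and
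$\nu_B$ are arithmetic progressions along each window $w$, either operator
multiplies the $l$-th entry of $y|_w$ by $\zeta e^{il\theta}$, where
$|\zeta|=1$ and $\theta\in\R$ do not depend on $l$. This translates the
function $T(y|_w)$ by $\theta$ and multiplies it by $\zeta$. So the second sum
in \eqref{eq:norm} is preserved as well, and $A_M^{it}$ and $B_M^{it}$ are
isometries.

Finally, $A_M(A_M+B_M)^{-1}$ multiplies the coordinate $(k,l)$ by $\xi^*_l$.
Let $y$ be the vector all of whose coordinates are $1$. In every window we have
$y|_w=\eins$ and $(A_M(A_M+B_M)^{-1}y)|_w=\xi^*$. Therefore
\[
 \n{y}=2^{1/p}\le2,\qquad\n{A_M(A_M+B_M)^{-1}y}\ge\n{T\xi^*}\ge M.
\]
An application of Lemma~\ref{lem:glue} to the blocks with $M\in\N$ finishes the
proof.
\end{proof}

\begin{remark}
The Kalton-Weis theorem \cite{KW} gives closedness in every Banach space if one
operator has a bounded $H^\infty$-calculus, the other is $R$-sectorial, and the
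corresponding angles add up to less than $\pi$. Theorem~\ref{thm:DV} shows
that, in the absence of UMD, the calculus cannot be replaced by BIP, even if
both operators have BIP and both are $R$-sectorial. The next section shows
that $R$-sectoriality cannot be replaced by BIP either.
\end{remark}

\section{Operators with BIP that are not $R$-sectorial}\label{sec:BIP}

The Dore-Venni theorem is most often used to deduce maximal regularity from
BIP. To obtain a converse to this consequence we construct cuts that are
bounded but not $R$-bounded. No windows are needed here.

\begin{theorem}\label{thm:BIP}
Let Assumption \emph{(N)} hold. If $p=2$, assume in addition that $X$ does not
have cotype $2$. Then there are a Banach space $Y$, isomorphic to a closed
subspace of $\ell^p(X)$, and sectorial operators $A$ and $B$ of angle $0$ in
$Y$ with commuting resolvents, such that
\begin{enumerate}[label=\upshape(\roman*)]
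\item $A$ has a bounded $H^\infty$-calculus of angle $0$, and $\n{B^{it}}=1$
for all $t\in\R$;
\item $B$ is not $R$-sectorial of any angle and does not have maximal
regularity;
\item $A+B$ is not closed on $D(A)\cap D(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $M\ge1$, take $n$, $l_0$, $b$, $T$ and $\xi^*$ from
Lemma~\ref{lem:bad}\,\ref{it:trig}, and let $K$ be the norm of $T$ on
$\ell^2_n$. Let $Y_M$ be the space of $N\times n$ matrices $y=(y_{k,l})$ with
rows $y_k\in\ell^2_n$, where $N$ will be chosen below. Let $(\zeta_k)$ be
independent and uniformly distributed on the unit circle. We define
$\n{y}^p:=W(y)^p+V(y)^p$, where
\begin{align*}
 W(y)&:=\Big(\sum_k\n{Ty_k}^p\Big)^{1/p},&
 V(y)&:=K\Big(\sum_k|y_k|^2\Big)^{1/2}&&\text{if }p<2,\\
 W(y)&:=\Big(\EE\Big\|\sum_k\zeta_kTy_k\Big\|^p\Big)^{1/p},&
 V(y)&:=K\Big(\sum_k|y_k|^p\Big)^{1/p}&&\text{if }p>2,\\
 W(y)&:=\Big(\sum_k\n{z_k}^2\n{Ty_k}^2\Big)^{1/2},&
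 V(y)&:=K\Big(\sum_l\EE\Big\|\sum_k\zeta_ky_{k,l}z_k\Big\|^2\Big)^{1/2}
 &&\text{if }p=2.
\end{align*}
In the last case $z_1,\dots,z_N\in X\setminus\{0\}$ are also still to be
chosen. In each case $Y_M$ is a block with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Multiplying $y_{k,l}$ by $c_ke^{il\theta}$, where $\theta\in\R$
and $|c_k|=1$, is an isometry. By convexity it is a contraction if $|c_k|\le1$.
\item\label{P2} If $|y'_{k,l}|\le|y_{k,l}|$ for all $k,l$, then $V(y')\le V(y)$.
\item\label{P3} If $y$ has only one non-zero row, then $W(y)\le V(y)$.
\item\label{P4} If $\bar\xi$ denotes the matrix all of whose rows equal $\xi$,
then $W(\bar\xi)=\gamma\n{T\xi}$ and $V(\bar\xi)=\gamma'K|\xi|$, with
$\gamma,\gamma'>0$ independent of $\xi$.
\end{enumerate}
For $p\neq2$ we have $\gamma'/\gamma\le N^{-|1/p-1/2|}$. For $p=2$ we have
$(\gamma'/\gamma)^2=\EE\n{\sum_k\zeta_kz_k}^2/\sum_k\n{z_k}^2$, and $X$ does not
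have cotype $2$. In all cases we can therefore arrange that
$\gamma'K\sqrt n\le\gamma$. Then \ref{P4} gives
\begin{equation}\label{eq:ratio}
 \n{\bar\eins}\le2\gamma,\qquad\n{\overline{\xi^*}}\ge M\gamma.
\end{equation}

Let $\nu(k,l):=nk+l$, and define
\[
 (A_My)_{k,l}:=c\,b^{\,nk}y_{k,l},\qquad
 (B_My)_{k,l}:=c\,b^{\,nk+l-l_0-1/2}y_{k,l},
\]
where $c$ is so large that $A_M^{-1}$, $B_M^{-1}$ and $(A_M+B_M)^{-1}$ have
norm at most $1/M$. By \ref{P1}, $B_M^{it}$ is an isometry and
$\n{\phi(A_M)}\le\sup_{t>0}|\phi(t)|$ for every bounded function $\phi$. A cut
$Q^\nu_iy$ is a sum $y'+y''$, where $y'$ consists of some full rows of $y$ and
$y''$ is a part of one row. By \ref{P1} we have $\n{y'}\le\n{y}$, and by
\ref{P3} and \ref{P2} we have $\n{y''}\le2V(y'')\le2\n{y}$. Hence
$\n{Q^\nu_i}\le3$. Since $B_M$ is a $\nu$-multiplier, Lemma~\ref{lem:mult}
shows that $\cT_\om(B_M)$ is bounded by $3c_\om$.

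We have $A_M(A_M+B_M)^{-1}\bar\eins=\overline{\xi^*}$, so \eqref{eq:ratio}
gives $\n{A_M(A_M+B_M)^{-1}}\ge M/2$. Now let $y^k$ be the matrix whose $k$-th
row is $\eins$ and whose other rows vanish, and let $\mu_k:=c\,b^{\,nk}$. The
$k$-th row of $\mu_k(\mu_k+B_M)^{-1}y^k$ is $\xi^*$. By \ref{P1} and
\eqref{eq:ratio}, for every choice of signs,
\[
 \Big\|\sum_k\eps_ky^k\Big\|\le2\gamma,\qquad
 \Big\|\sum_k\eps_k\,\mu_k(\mu_k+B_M)^{-1}y^k\Big\|\ge M\gamma.
\]
Thus $\cR_p(\cT_\om(B_M))\ge M/2$ for every $\om\in(0,\pi)$. The assertions now
follow from Lemma~\ref{lem:glue} and
Proposition~\ref{prop:known}\,\ref{it:necessary}.
\end{proof}

\section{Characterizations of the UMD property}\label{sec:char}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $X$ is a UMD space.
\item In every closed subspace of $\ell^p(X)$, each $R$-sectorial operator of
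angle less than $\frac\pi2$ has maximal regularity.
\item In every closed subspace of $\ell^p(X)$, the sum $A+B$ is closed on
$D(A)\cap D(B)$ whenever $A$ and $B$ are sectorial operators with commuting
resolvents and with BIP such that $\theta_A+\theta_B<\pi$.
\end{enumerate}
If $p\neq2$, they are also equivalent to each of the following.
\begin{enumerate}[label=\upshape(\alph*),resume]
\item In every closed subspace of $\ell^p(X)$, each sectorial operator $A$ with
BIP and $\theta_A<\frac\pi2$ has maximal regularity.
\item In every closed subspace of $\ell^p(X)$, each sectorial operator $A$ with
BIP and $\theta_A<\pi$ is $R$-sectorial.
\end{enumerate}
The same holds with $L^p(0,1;X)$ in place of $\ell^p(X)$.
\end{theorem}

\begin{proof}
If $X$ is UMD, then so are all closed subspaces of $\ell^p(X)$ and of
$L^p(0,1;X)$, and (b) to (e) follow from Proposition~\ref{prop:known}. If $X$
is not UMD, then Assumption~(N) holds. The properties of operators that occur
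in (b) to (e) are invariant under isomorphisms. So (b) fails by
Theorem~\ref{thm:Weis} and (c) fails by Theorem~\ref{thm:DV}. For $p\neq2$,
(d) and (e) fail by Theorem~\ref{thm:BIP}. Finally, $\ell^p(X)$ embeds
isometrically into $L^p(0,1;X)$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $1<p<\infty$, and consider a class of Banach spaces that contains, with
each member $X$, all closed subspaces of $\ell^p(X)$. If the theorem of Weis
holds in all members of the class, or if the Dore-Venni theorem does, then all
members are UMD spaces.
\end{corollary}

With $p=2$ this applies to any combination of the following conditions:
superreflexivity, a given type or cotype, Pisier's contraction property, the
triangular contraction property, analytic UMD, the one-sided randomized UMD
properties, and the vector-valued Stein inequality. The choice $p=1$ and $X=\C$
in Theorems~\ref{thm:Weis}, \ref{thm:DV} and~\ref{thm:BIP} shows that all three
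counterexamples also occur in closed subspaces of $\ell^1$.

\begin{remark}
One cannot replace $\ell^p(X)$ by $X$ itself in (c). The space of Gowers and
Maurey \cite{GM} is not superreflexive, hence not UMD, and all its
infinite-dimensional closed subspaces are hereditarily indecomposable. In such
a space every $C_0$-group has a bounded generator (\cite{RR}). So every
sectorial operator with BIP is bounded, and the Dore-Venni theorem holds
trivially.

We have not decided whether (d) and (e) imply (a) for $p=2$. By
Theorem~\ref{thm:BIP}, only spaces of cotype $2$ remain to be considered.
\end{remark}

\end{document}
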